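\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Om}[1]{\Omega^{#1}_{\mathrm{mult}}(\G)}
\newcommand{\Xm}[1]{\mathfrak{X}^{#1}_{\mathrm{mult}}(\G)}
\newcommand{\PM}{\underline{P}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\act}{\triangleright}
\newcommand{\lv}{\overleftarrow}
\newcommand{\rv}{\overrightarrow}
\newcommand{\D}{D_{\rho^*}}

\begin{document}

\title[Multiplicative forms and the graph of multiplication]{Multiplicative forms on Poisson groupoids\\ and the graph of multiplication}
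\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\G$ be a Poisson groupoid over $M$. Chen, Lang and Liu proved that the forms on $M$ and the multiplicative forms on $\G$ make up a crossed module of differential graded Lie algebras, which maps to the crossed module of multiplicative multi-vector fields. We give a short proof of the whole theorem. Since the graph of the multiplication $m$ is coisotropic, the triples of forms with $\pr_1^*\alpha+\pr_2^*\beta=m^*\omega$ are closed under the Koszul bracket. The crossed module is obtained by bracketing a few evident triples. We also give a direct proof of the same authors' decomposition formula for multiplicative forms.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper is motivated by a difference between two parallel theories. Multiplicative multi-vector fields on a Lie groupoid are closed under the Schouten bracket for a simple geometric reason. For multiplicative forms on a Poisson groupoid and the Koszul bracket, the corresponding fact has been proved by computation. We show that the geometric reason applies to forms too, and that it accounts for all of their crossed module structure.

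Let $\G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and Lie algebroid $A$. By the work of Iglesias-Ponte, Laurent-Gengoux and Xu \cite{ILX} and of Bonechi, Ciccoli, Laurent-Gengoux and Xu \cite{BCLX}, there is a crossed module of graded Lie algebras
\begin{equation}\label{eq:T}
\Gamma(\wedge^\bullet A)\xrightarrow{\ T\ }\Xm{\bullet},\qquad T(u)=\lv{u}-\rv{u}.
\end{equation}
Its counterpart for forms is the map
\begin{equation}\label{eq:J}
\Omega^\bullet(M)\xrightarrow{\ J\ }\Om{\bullet},\qquad J(\gamma)=s^*\gamma-t^*\gamma .
\end{equation}
Suppose that $(\G,P)$ is a Poisson groupoid in the sense of Weinstein \cite{W}. Ortiz and Waldron \cite[Example 7.3]{OW} showed that the $1$-form part of \eqref{eq:J} is then a crossed module of Lie algebras. The main theorem of Chen, Lang and Liu \cite[Theorem 4.14]{CLL} covers all degrees: \eqref{eq:J} is a crossed module of differential graded Lie algebras, and $P$ induces a morphism from \eqref{eq:J} to \eqref{eq:T}.

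Our main goal is a simpler proof of that theorem, restated here as Theorem \ref{thm:main}. The proof in \cite{CLL} first rewrites the Koszul bracket in terms of contractions $\iota_{P^\sharp\alpha}\beta$. It expands these as sums over shuffles, and shows them to be multiplicative by means of the tangent and cotangent groupoids and the interchange law. A second computation with shuffles is needed for the action on $\Omega^\bullet(M)$. We replace all of these steps by one statement, Proposition \ref{prop:R}: the solutions $(\alpha,\beta,\omega)$ of
\[
\pr_1^*\alpha+\pr_2^*\beta=m^*\omega
\]
are closed under the componentwise Koszul bracket. The point is to let the three forms differ. The diagonal solutions are the multiplicative forms, and so these form a subalgebra. The solutions with $\omega=0$ form an ideal, which is a copy of $\Omega^\bullet(M)$. The required action is that of the subalgebra on the ideal.

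Our second goal is more modest. The other principal result of \cite{CLL}, Theorem 2.13 there, decomposes a multiplicative form in terms of its characteristic pair. It is deduced from a classification theorem of Crainic, Salazar and Struchiner \cite{CSS}. We derive the formula from the definition of a multiplicative form (Theorem \ref{thm:dec}).

The method has clear precedents. Reasoning with the coisotropic graph of the multiplication is Weinstein's coisotropic calculus \cite{W}. In \cite[Propositions 2.5 and 2.9]{ILX} it is used to prove that $\Xm{\bullet}$ is closed under the Schouten bracket, and that argument is our model. Lemma \ref{lem:coiso}, on forms that pull back to zero on a coisotropic submanifold, is also known; see Bandiera and Manetti \cite{BM} for the holomorphic case and for the reduction to generators. We include its short proof. What we add is the algebra of triples and the derivation of the crossed module from it, which we have not found in the literature.

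Section \ref{sec:prelim} fixes definitions and signs. Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:dec}, which is independent of Section \ref{sec:main}, treats the decomposition formula. No lemma of \cite{CLL} is used. For related developments, see \cite{CLL2}, which builds on the contraction lemmas of \cite{CLL} to treat quasi-Poisson groupoids, and \cite{AC} for an approach to multiplicative structures through graded geometry.

\subsection*{List of conventions and notations}

We abbreviate `differential graded Lie algebra' to `DGLA'. As an element of a DGLA, a $k$-form or a $k$-vector field has degree $k-1$. We allow $k=0$, and we make no connectedness assumption.
\begin{enumerate}
\item $\G^{(2)}$ is the manifold of pairs $(g,r)$ with $s(g)=t(r)$.
\item $m,\pr_1,\pr_2:\G^{(2)}\to\G$ send $(g,r)$ to $gr$, $g$ and $r$, respectively.
\item $\varepsilon:M\hookrightarrow\G$ is the inclusion of the units.
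\item $A=\ker s_*|_M$ and $\rho=t_*|_A$, so that $T\G|_M=A\oplus TM$.
\item $\Lambda=\{(g,r,gr)\}\subset\G\times\G\times\G$ is the graph of $m$.
\item For a form or multi-vector field $\tau$ on $\G$, we write $\tau_{(i)}$ for its copy on the $i$-th factor of $\G\times\G\times\G$.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

This section collects the standard notions that occur in the statement of the main theorem.

\subsection{The Koszul bracket}\label{sec:koszul}

Let $(N,P)$ be a Poisson manifold. Put $\{f,f'\}=P(df,df')$ and $P^\sharp\xi=P(\xi,\cdot)$. A submanifold $C$ is \textbf{coisotropic} if $P^\sharp$ sends the covectors conormal to $C$ into $TC$.

The \textbf{Koszul bracket} is the graded skew-symmetric bracket on $\Omega^\bullet(N)$ determined by the Leibniz rule
\begin{equation}\label{eq:leibniz}
[\alpha,\beta\wedge\omega]_P=[\alpha,\beta]_P\wedge\omega+(-1)^{(k-1)l}\beta\wedge[\alpha,\omega]_P ,
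\end{equation}
for $\alpha\in\Omega^k(N)$ and $\beta\in\Omega^l(N)$, and by the values
\begin{equation}\label{eq:gen}
[f,f']_P=0,\qquad [df,f']_P=\{f,f'\},\qquad [df,df']_P=d\{f,f'\}.
\end{equation}
It is a local operation. By \eqref{eq:leibniz} and \eqref{eq:gen}, pullback along a Poisson map preserves Koszul brackets. For the same reason, forms coming from different factors of a product of Poisson manifolds have zero bracket.

Like \cite{CLL}, we take for granted two classical facts about Poisson manifolds \cite{Koszul,KSM,KS}. First, $(\Omega^\bullet(N),[\cdot,\cdot]_P,d)$ is a DGLA. Second,
\begin{equation}\label{eq:anchor}
\wedge^\bullet P^\sharp:(\Omega^\bullet(N),[\cdot,\cdot]_P,d)\longrightarrow(\mathfrak X^\bullet(N),[\cdot,\cdot],d_P)
\end{equation}
is a morphism of DGLAs. Here $\wedge^0P^\sharp$ is the identity, $[\cdot,\cdot]$ is the Schouten bracket, and $d_P$ is the Schouten bracket with $P$, its sign chosen so that $d_Pf=P^\sharp df$.

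\subsection{Multiplicative forms and multi-vector fields}

A form $\Theta$ on $\G$ is \textbf{multiplicative} if
\begin{equation}\label{eq:mult}
m^*\Theta=\pr_1^*\Theta+\pr_2^*\Theta .
\end{equation}
A $k$-vector field $\Pi$ on $\G$ is \textbf{multiplicative} if
\begin{equation}\label{eq:multvec}
\Pi_{(1)}+\Pi_{(2)}+(-1)^{k+1}\Pi_{(3)}
\end{equation}
vanishes on every $k$-tuple of covectors conormal to $\Lambda$. This is \cite[Definition 2.6]{ILX}; for its translation into the language of the cotangent groupoid, used in \cite{CLL}, see \cite[Proposition 2.7]{ILX}. The resulting spaces are denoted by $\Om{\bullet}$ and $\Xm{\bullet}$.

A \textbf{Poisson groupoid} is a Lie groupoid $\G$ with a multiplicative Poisson structure $P$. In other words, $\Lambda$ is coisotropic for the Poisson structure
\[
Q=P_{(1)}+P_{(2)}-P_{(3)} .
\]
The base carries a unique Poisson structure $\PM$ for which $s$ is a Poisson map (see \cite{W}, or Remark \ref{rem:base} below). The \textbf{leading term} $p\in\Gamma(TM\otimes A)$ of $P$ is the mixed component of $P|_M$. We write $p^\sharp\gamma=\iota_\gamma p\in\Gamma(A)$ for $\gamma\in\Omega^1(M)$.

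For $u\in A_x$ and $s(g)=x=t(r)$, put
\begin{equation}\label{eq:inv}
\lv{u}_g=-L_{g*}\mathrm{inv}_*u=L_{g*}(u-\rho(u)),\qquad \rv{u}_r=R_{r*}u ,
\end{equation}
where $\mathrm{inv}$ is the inversion of $\G$. Both assignments extend to injective algebra morphisms $\Gamma(\wedge^\bullet A)\to\mathfrak X^\bullet(\G)$, with $\lv{f}=s^*f$ and $\rv{f}=t^*f$ for $f\in C^\infty(M)$.

\subsection{Crossed modules}

\begin{definition}
A \textbf{DGLA crossed module} is a morphism of DGLAs $\phi:\mathfrak h\to\mathfrak g$, with an action $\act$ of $\mathfrak g$ on $\mathfrak h$ by graded derivations, such that
\begin{gather*}
d(x\act u)=(dx)\act u+(-1)^{|x|}x\act du,\\
\phi(x\act u)=[x,\phi(u)],\qquad \phi(u)\act v=[u,v]
\end{gather*}
for $x\in\mathfrak g$ and $u,v\in\mathfrak h$. A \textbf{morphism} to a second crossed module $\phi':\mathfrak h'\to\mathfrak g'$ is a pair of DGLA morphisms $F_0:\mathfrak h\to\mathfrak h'$ and $F:\mathfrak g\to\mathfrak g'$ with $F\circ\phi=\phi'\circ F_0$ and $F_0(x\act u)=F(x)\act F_0(u)$.
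\end{definition}

\begin{example}[\cite{ILX,BCLX}]\label{ex:vec}
On a Poisson groupoid, $\Xm{\bullet}$ is a sub-DGLA of $(\mathfrak X^\bullet(\G),[\cdot,\cdot],d_P)$, and \eqref{eq:T} is a DGLA crossed module. The action, and the bracket and differential of $\Gamma(\wedge^\bullet A)$, are defined by
\begin{equation}\label{eq:target}
\lv{\Pi\act u}=[\Pi,\lv{u}],\qquad \lv{[u,v]}=[\lv{u},\lv{v}],\qquad \lv{\delta_Pu}=d_P\lv{u}.
\end{equation}
The graded Lie structure is that of \cite{BCLX}, and both differentials are inner, being given by the element $P$. This crossed module enters only as the target of the morphism in Theorem \ref{thm:main}.
\end{example}

\begin{remark}
Two signs deserve comment. The differential $d_P$ is written $[P,\cdot]$ in \cite{CLL}. Its sign is dictated by \eqref{eq:anchor}; if the Schouten bracket obeys \eqref{eq:leibniz} and $[X,f]=X(f)$, then $d_P=-[P,\cdot]$. Next, our $T$ and $\act$ are those of \cite{CLL}, and the axiom $[u,v]=T(u)\act v$ then forces the bracket in \eqref{eq:target}. It is the negative of the bracket defined by right-invariant fields in \cite[Section 1.1]{CLL}.
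\end{remark}

\section{Multiplicative forms on Poisson groupoids}\label{sec:main}

\subsection{The DGLA crossed module of forms}

The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 4.14]{CLL}}]\label{thm:main}
For every Poisson groupoid $(\G,P)$ over $M$, the following hold.
\begin{itemize}
\item[(1)] $\Om{\bullet}$ is a sub-DGLA of $(\Omega^\bullet(\G),[\cdot,\cdot]_P,d)$.
\item[(2)] There is a unique action $\act$ of $\Om{\bullet}$ on the DGLA $(\Omega^\bullet(M),[\cdot,\cdot]_{\PM},d)$ such that
\[
s^*(\Theta\act\gamma)=[\Theta,s^*\gamma]_P .
\]
With this action, $J=s^*-t^*:\Omega^\bullet(M)\to\Om{\bullet}$ is a DGLA crossed module.
\item[(3)] $\wedge^\bullet P^\sharp$ restricts to a morphism of DGLAs $\Om{\bullet}\to\Xm{\bullet}$.
\item[(4)] The pair $(\wedge^\bullet p^\sharp,\wedge^\bullet P^\sharp)$ is a morphism of DGLA crossed modules:
\[
\xymatrix{
\Omega^\bullet(M)\ar[d]_{J}\ar[r]^{\wedge^\bullet p^\sharp}&\Gamma(\wedge^\bullet A)\ar[d]^{T}\\
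\Om{\bullet}\ar[r]^{\wedge^\bullet P^\sharp}&\Xm{\bullet}.}
\]
\end{itemize}
\end{theorem}

\subsection{The DGLA of triples}

We prepare the proof with a lemma that does not involve groupoids.

\begin{lemma}\label{lem:coiso}
Let $C$ be an embedded coisotropic submanifold of a Poisson manifold $(N,Q)$. Then the space $I_C$ of forms on $N$ whose pullback to $C$ is zero is a sub-DGLA of $(\Omega^\bullet(N),[\cdot,\cdot]_Q,d)$.
\end{lemma}

\begin{proof}
The space $I_C$ is stable under $d$ and is an ideal for the wedge product. To see that it is closed under the bracket, we work near a point of $C$, in coordinates $(x^i,y^a)$ with $C=\{y=0\}$. A form lies in $I_C$ exactly when the coefficients of its monomials containing no $dy^a$ vanish at $y=0$. By Hadamard's lemma, the ideal $I_C$ is therefore generated by the $y^a$ and the $dy^a$.

Since $C$ is coisotropic, $\{y^a,y^b\}\in I_C$. By \eqref{eq:gen}, it follows that $[\xi,\eta]_Q\in I_C$ for any two generators $\xi,\eta$. For arbitrary forms $\alpha,\beta$, the Leibniz rule expands $[\alpha\wedge\xi,\beta\wedge\eta]_Q$ into four terms. Each has $\xi$, $\eta$ or $[\xi,\eta]_Q$ as a factor, and so lies in $I_C$.
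\end{proof}

Now let $(\G,P)$ be a Poisson groupoid. Give $\Omega^\bullet(\G)^{\oplus3}$ the componentwise bracket $[\cdot,\cdot]_P$ and differential $d$, and set
\[
\Rel=\bigl\{(\alpha,\beta,\omega)\in\Omega^\bullet(\G)^{\oplus3}\ :\ \pr_1^*\alpha+\pr_2^*\beta=m^*\omega\bigr\}.
\]

\begin{proposition}\label{prop:R}
$\Rel$ is a sub-DGLA of $\Omega^\bullet(\G)^{\oplus3}$.
\end{proposition}

\begin{proof}
Consider the cochain map
\[
\Phi:\Omega^\bullet(\G)^{\oplus3}\to\Omega^\bullet(\G\times\G\times\G),\qquad \Phi(\alpha,\beta,\omega)=\alpha_{(1)}+\beta_{(2)}-\omega_{(3)} .
\]
The bracket $[\cdot,\cdot]_Q$ is zero between different factors. It is $[\cdot,\cdot]_P$ on each of the first two factors and $-[\cdot,\cdot]_P$ on the third. Hence $\Phi$ preserves brackets. Since $\Rel=\Phi^{-1}(I_\Lambda)$ and $\Lambda$ is coisotropic, Lemma \ref{lem:coiso} gives the result.
\end{proof}

Some elements of $\Rel$ can be written down at once. The identities $s\circ\pr_1=t\circ\pr_2$, $s\circ\pr_2=s\circ m$ and $t\circ\pr_1=t\circ m$ show that, for all $\gamma\in\Omega^\bullet(M)$,
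\begin{equation}\label{eq:triples}
(s^*\gamma,\,-t^*\gamma,\,0),\qquad(0,\,s^*\gamma,\,s^*\gamma),\qquad(t^*\gamma,\,0,\,t^*\gamma)\qquad\text{lie in }\Rel .
\end{equation}

\begin{lemma}\label{lem:kernel}
If $(\alpha,\beta,0)\in\Rel$, then $\alpha=s^*\gamma$ and $\beta=-t^*\gamma$ for a unique $\gamma\in\Omega^\bullet(M)$.
\end{lemma}

\begin{proof}
Pull back $\pr_1^*\alpha+\pr_2^*\beta=0$ along $g\mapsto(g,s(g))$. This gives $\alpha=s^*\gamma$ with $\gamma=-\varepsilon^*\beta$. Then $\gamma=\varepsilon^*\alpha$, which proves uniqueness. Pulling back the same equation along $r\mapsto(t(r),r)$ gives $\beta=-t^*\varepsilon^*\alpha=-t^*\gamma$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) A form $\Theta$ is multiplicative if and only if $(\Theta,\Theta,\Theta)\in\Rel$. So the claim follows from Proposition \ref{prop:R}.

\smallskip
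(2) Let $\Theta\in\Om{\bullet}$ and $\gamma,\eta\in\Omega^\bullet(M)$. Adding the first two triples in \eqref{eq:triples} and subtracting the third gives $(J\gamma,J\gamma,J\gamma)$. Thus $J\gamma$ is multiplicative.

The bracket of $(\Theta,\Theta,\Theta)$ with $(s^*\gamma,-t^*\gamma,0)$ lies in $\Rel$, and its third component is zero. By Lemma \ref{lem:kernel}, there is a unique form $\Theta\act\gamma$ on $M$ such that
\begin{equation}\label{eq:action}
[\Theta,s^*\gamma]_P=s^*(\Theta\act\gamma),\qquad[\Theta,t^*\gamma]_P=t^*(\Theta\act\gamma).
\end{equation}
As $s$ is a Poisson map and a surjective submersion, $s^*$ identifies $\Omega^\bullet(M)$ with a sub-DGLA of $\Omega^\bullet(\G)$. So the first equation alone determines $\act$, and exhibits it as a restriction of the adjoint action of the DGLA $\Omega^\bullet(\G)$. In particular $\act$ is an action by derivations, compatible with $d$. Subtracting the two equations in \eqref{eq:action} gives
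\begin{equation}\label{eq:equiv}
J(\Theta\act\gamma)=[\Theta,J\gamma]_P .
\end{equation}

The bracket of $(t^*\gamma,0,t^*\gamma)$ with $(0,s^*\eta,s^*\eta)$ is $(0,0,[t^*\gamma,s^*\eta]_P)$. It lies in $\Rel$ and $m^*$ is injective, so $[t^*\gamma,s^*\eta]_P=0$. Hence $[J\gamma,s^*\eta]_P=s^*[\gamma,\eta]_{\PM}$, that is,
\begin{equation}\label{eq:peiffer}
(J\gamma)\act\eta=[\gamma,\eta]_{\PM}.
\end{equation}
Finally, $J$ commutes with $d$, and $J[\gamma,\eta]_{\PM}=J((J\gamma)\act\eta)=[J\gamma,J\eta]_P$ by \eqref{eq:peiffer} and \eqref{eq:equiv}. This verifies all the axioms of a DGLA crossed module.

\smallskip
(3) Let $\Theta\in\Om{k}$, and put $\Pi=(\wedge^kP^\sharp)\Theta$ and $\omega=\Phi(\Theta,\Theta,\Theta)\in I_\Lambda$. The $k$-vector field \eqref{eq:multvec} is $(\wedge^kQ^\sharp)\omega$. Its value on covectors $\xi_1,\dots,\xi_k$ conormal to $\Lambda$ is
\[
(-1)^k\,\omega(Q^\sharp\xi_1,\dots,Q^\sharp\xi_k).
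\]
This is zero, because the vectors $Q^\sharp\xi_i$ are tangent to $\Lambda$. So $\Pi$ is multiplicative, and the DGLA morphism \eqref{eq:anchor} restricts as claimed.

\smallskip
(4) Write $F=\wedge^\bullet P^\sharp$ and $F_0=\wedge^\bullet p^\sharp$. We first show that
\begin{equation}\label{eq:sharp}
F(s^*\gamma)=\lv{F_0\gamma},\qquad F(t^*\gamma)=\rv{F_0\gamma},\qquad\forall\gamma\in\Omega^\bullet(M).
\end{equation}
Both sides of each equation respect wedge products, and they agree on functions. So we may assume that $\gamma$ is a $1$-form. Put $X=P^\sharp s^*\gamma$ and $Y=P^\sharp t^*\gamma$, and let $s(g)=x=t(r)$.

By \eqref{eq:triples}, the $1$-form $\Phi(s^*\gamma,-t^*\gamma,0)$ is conormal to $\Lambda$. Its image $(X_g,-Y_r,0)$ under $Q^\sharp$ is therefore tangent to $\Lambda$. This means that $(X_g,-Y_r)$ is tangent to the fibre of the submersion $m$ through $(g,r)$. That fibre is parametrized by the diffeomorphism $h\mapsto(gh^{-1},hr)$, $h\in s^{-1}(x)$. Differentiating at $h=x$ and using \eqref{eq:inv}, we find $u\in A_x$ with
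\[
X_g=\lv{u}_g,\qquad Y_r=\rv{u}_r .
\]
The first equation shows that $u$ does not depend on $r$, and the second that it does not depend on $g$. Taking $g=x$ gives $X_x=u-\rho(u)$, so $u$ is the $A$-component of $\iota_{s^*\gamma}P_x$. Since $s^*\gamma$ vanishes on $A$ and equals $\gamma$ on $TM$, this component is $(p^\sharp\gamma)_x$. This proves \eqref{eq:sharp}.

Subtracting the two equations in \eqref{eq:sharp} gives $F\circ J=T\circ F_0$. Next, $u\mapsto\lv{u}$ is an injective DGLA morphism by \eqref{eq:target}, and its composite with $F_0$ is the DGLA morphism $F\circ s^*$. Hence $F_0$ is a DGLA morphism. Lastly,
\[
\lv{F_0(\Theta\act\gamma)}=F[\Theta,s^*\gamma]_P=[F\Theta,\lv{F_0\gamma}]=\lv{F\Theta\act F_0\gamma},
\]
and so $F_0(\Theta\act\gamma)=F\Theta\act F_0\gamma$.
\end{proof}

\begin{remark}\label{rem:base}
The existence of $\PM$ follows in the same way. For $f,f'\in C^\infty(M)$, bracket $(s^*df,-t^*df,0)$ with $(s^*f',-t^*f',0)$. Lemma \ref{lem:kernel} yields a function $f''$ on $M$ with $\{s^*f,s^*f'\}=s^*f''$ and $\{t^*f,t^*f'\}=-t^*f''$. Thus $P$ projects along $s$ to a Poisson structure on $M$, and along $t$ to its negative. These facts and the commutation of $s^*$ with $t^*$ are due to Weinstein \cite{W}. The invariance of $P^\sharp s^*\gamma$ and $P^\sharp t^*\gamma$, reproved in (4), is likewise well known; see \cite[Section 2.3]{ILX}.
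\end{remark}

\section{Multiplicative forms and characteristic pairs}\label{sec:dec}

In this section $\G$ is any Lie groupoid and $\Theta\in\Om{k}$ with $k\geqslant1$. Let $b$ be a local bisection through $g\in\G$, with first jet $[b_g]$, and put $x=t(g)$. Then $\sigma=b\circ(t\circ b)^{-1}$ is a local section of $t$ with $\sigma(x)=g$. The right translation $R_b(r)=r\,\sigma(s(r))$ is a local diffeomorphism taking $x$ to $g$. We denote the inverse of its differential at $x$ by $R_{[b_g^{-1}]}:T_g\G\to T_x\G$.

Let $\theta_j$ be the component of $\Theta|_M$ in $\wedge^jA^*\otimes\wedge^{k-j}T^*M$. The \textbf{characteristic pair} $(e,\theta)$ of $\Theta$, in the sense of \cite{CSS,CLL}, is given by
\[
e[b_g]=(\sigma^*\Theta)_x\in\wedge^kT_x^*M,\qquad\theta=\theta_1 .
\]
Let $\D$ be the degree $0$ derivation of $\wedge^\bullet(A^*\oplus T^*M)$ that is zero on $A^*$ and equals $\rho^*$ on $T^*M$.

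\begin{theorem}[{\cite[Theorem 2.13]{CLL}}]\label{thm:dec}
For every local bisection $b$ through $g$,
\[
\Theta_g=R_{[b_g^{-1}]}^*\Bigl(e[b_g]+\frac{\exp(\D)-1}{\D}(\theta)_{t(g)}\Bigr).
\]
\end{theorem}

\begin{proof}
Pulling back \eqref{eq:mult} along $r\mapsto(r,\sigma(s(r)))$ gives $R_b^*\Theta=\Theta+s^*\sigma^*\Theta$. At $x$, the map $s^*$ is the inclusion of $T_x^*M$ in $A_x^*\oplus T_x^*M$. Hence $\Theta_g=R_{[b_g^{-1}]}^*(\Theta_x+e[b_g])$. It remains to show that $\theta_0=0$ and that $\theta_j=\frac1{j!}\D^{j-1}\theta$ for $1\leqslant j\leqslant k$.

Pulling back \eqref{eq:mult} along $(\varepsilon,\varepsilon)$ gives $\varepsilon^*\Theta=2\varepsilon^*\Theta$, so $\theta_0=0$. This settles the case $k=1$. For $k\geqslant2$, take $u,v\in A_x$ and $Z_3,\dots,Z_k\in T_x\G$. Evaluate \eqref{eq:mult} at $(x,x)$ on the vectors $(u,0)$, $(0,v-\rho(v))$ and $(Z_i,s_*Z_i)$, which $m_*$ sends to $u$, $v-\rho(v)$ and $Z_i$. Both terms on the right vanish, so
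\[
\Theta(u,v,Z_3,\dots,Z_k)=\Theta(u,\rho(v),Z_3,\dots,Z_k)
\]
(compare \cite[Lemma 4.2]{CSS}). Thus an argument in $A$ may be replaced by its anchor whenever another argument lies in $A$. For $2\leqslant j\leqslant k$, $u_i\in A_x$ and $X_i\in T_xM$, it follows that
\begin{align*}
(\D\theta_{j-1})(u_1,\dots,u_j,X_{j+1},\dots,X_k)
&=\sum_{i=1}^{j}\Theta(u_1,\dots,\rho(u_i),\dots,u_j,X_{j+1},\dots,X_k)\\
&=j\,\Theta(u_1,\dots,u_j,X_{j+1},\dots,X_k).
\end{align*}
So $\D\theta_{j-1}=j\,\theta_j$, and induction on $j$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} D. \'Alvarez and M. Cueca, \emph{Homological vector fields over differentiable stacks}, arXiv:2403.14871.

\bibitem{BM} R. Bandiera and M. Manetti, \emph{On coisotropic deformations of holomorphic submanifolds}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015), 1--37; arXiv:1301.6000.

\bibitem{BCLX} F. Bonechi, N. Ciccoli, C. Laurent-Gengoux and P. Xu, \emph{Shifted Poisson structures on differentiable stacks}, Int. Math. Res. Not. (2022); arXiv:1803.06685.

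\bibitem{CLL} Z. Chen, H. Lang and Z. Liu, \emph{Multiplicative forms on Poisson groupoids}, arXiv:2201.06242.

\bibitem{CLL2} Z. Chen, H. Lang and Z. Liu, \emph{The weak Lie $2$-algebra of multiplicative forms on a quasi-Poisson groupoid}, arXiv:2302.01294.

\bibitem{CSS} M. Crainic, M. A. Salazar and I. Struchiner, \emph{Multiplicative forms and Spencer operators}, Math. Z. \textbf{279} (2015), 939--979.

\bibitem{ILX} D. Iglesias-Ponte, C. Laurent-Gengoux and P. Xu, \emph{Universal lifting theorem and quasi-Poisson groupoids}, J. Eur. Math. Soc. \textbf{14} (2012), 681--731; arXiv:math/0507396.

\bibitem{KS} Y. Kosmann-Schwarzbach, \emph{Exact Gerstenhaber algebras and Lie bialgebroids}, Acta Appl. Math. \textbf{41} (1995), 153--165.

\bibitem{KSM} Y. Kosmann-Schwarzbach and F. Magri, \emph{Poisson--Nijenhuis structures}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{53} (1990), 35--81.

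\bibitem{Koszul} J.-L. Koszul, \emph{Crochet de Schouten--Nijenhuis et cohomologie}, Ast\'erisque, hors s\'erie (1985), 257--271.

\bibitem{OW} C. Ortiz and J. Waldron, \emph{On the Lie $2$-algebra of sections of an $\mathcal{LA}$-groupoid}, J. Geom. Phys. \textbf{145} (2019), 103474; arXiv:1703.09791.

\bibitem{W} A. Weinstein, \emph{Coisotropic calculus and Poisson groupoids}, J. Math. Soc. Japan \textbf{40} (1988), 705--727.

\end{thebibliography}

\end{document}
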